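# First-order convergence of mass-lumped finite elements for the porous medium equation, uniformly in the nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard scheme for $\partial_t e=\Delta\varphi(e)$: linear finite elements, mass lumping and backward Euler. We prove that its error in the natural norms is $O(h|\log h|+\tau)$ for weak solutions in dimensions $d\le3$. The spatial estimate needs only $L^2$ data. The mesh need not be acute, and there is no relation between $h$ and $\tau$. The constant is independent of the final time and of the monotone graph $\varphi$. The power of $h$ is optimal. The proof constructs two positive, mass-preserving lifts that intertwine the discrete and continuous Laplacians.

## 1. Introduction

Consider the filtration equation
$$\partial_te=\Delta u,\qquad u\in\varphi(e),\tag{1}$$
where $\varphi$ is a maximal monotone graph. It includes the porous medium and fast diffusion equations, $\varphi(e)=|e|^{m-1}e$, and the Stefan and Hele-Shaw problems. In practice one imposes $u\in\varphi(e)$ at the nodes and lumps the mass. Does this scheme converge at first order for weak solutions, as it does for the heat equation?

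**Previous results.**

- For the porous medium equation, after early work of Rose [15], Nochetto and Verdi [14] analysed a regularised scheme with numerical integration. They obtained order $h^{(m+1)/(2m)}$ in $H^{-1}$-type norms with $\tau\sim h^{(m+1)/m}$. This exponent tends to $1/2$ as $m\to\infty$. In one dimension they obtained order $h^{4m/((m+1)(3m-1))}$ in $L^{m+1}$. See the survey in [5], which also reports better rates in computations.
- The estimates in [3, 7], and the one-dimensional first-order estimate in [20], rely on additional regularity of the solution.
- For the Stefan problem with general data the known order is $h^{1/2}$ [8, 14]. Herbert, Sales and Venkataraman [10] recently proved this order on evolving surfaces.
- The time discretisation alone has order $\tau$ [13, 16]. Rulla and Walkington [17] obtained essentially optimal fully discrete rates in two dimensions. To our knowledge, their result requires exact integration of the nonlinearity and more regular data.

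**What is new.** Theorem 1 gives order $h|\log h|+\tau$ for the lumped scheme on unstructured meshes in dimensions up to three. For the porous medium equation, the exponents above improve to $1$ and $2/(m+1)$, up to logarithms, and both are sharp. We know of no earlier first-order estimate for this scheme for general weak solutions, nor of one for any scheme that is uniform in $\varphi$.

We treat tori, closed surfaces, boxes and smooth domains. For Dirichlet conditions we need $\varphi$ to be odd, as it is for porous medium and fast diffusion. General polyhedra and moving surfaces are not covered.

**Method.** The analysis in [10] replaces the usual lift of the discrete solution by a mass-preserving lift defined by duality. The error can then be tested with an inverse Laplacian, without extra time regularity or a discrete maximum principle. In [10] this leaves consistency terms of size $h$, hence the rate $h^{1/2}$.

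We also test with an inverse Laplacian. We use two lifts, one for $e$ and one for $u$, which resemble that of [10] in preserving mass. We choose them to have positive kernels and to intertwine the two Laplacians exactly. Convexity then gives all spatial consistency terms a favourable sign. Intertwining by Markov kernels is a familiar device in probability [4], and the resulting comparison resembles Kuznetsov's doubling of variables [11].

## 2. Setting and main result

### Geometry

Let $d\le3$. Let $M$ be a connected $d$-dimensional space of one of three types:

- a flat torus;
- a smooth closed hypersurface;
- the double of a smooth bounded domain, that is, two copies glued along the boundary.

On a double, derivatives are taken sheet by sheet, and functions in $H^1$ or $H^2$ have matching traces.

Boundary value problems reduce to these cases. Reflect the mesh and the exact and discrete solutions from a box to a torus, or from a smooth domain to its double. Use even reflection for homogeneous Neumann conditions. Use odd reflection for homogeneous Dirichlet conditions with odd $\varphi$.

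Write $|x-y|$ for geodesic distance, and scale so that $\operatorname{diam}M=1$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(M)$. Put $a(v,w)=(\nabla v,\nabla w)$, and let $A=-\Delta$ be the associated operator. Let $G$ be its inverse on mean-zero functions, with $G1=0$, and put $\|v\|_{-1}^2=(Gv,v)$. Let $H_t=\exp(-tA)$. We identify operators with their kernels.

We use two standard facts.

**(M1)** For $0<s\le1$ we have $|B(x,s)|\simeq s^d$, and for $z\in D(A)$,
$$s^{d/2}|z(x)|+s^2\|\nabla^2z\|_{L^2(B(x,s))}\le C\big\|s^2|Az|+s|\nabla z|+|z|\big\|_{L^2(B(x,8s))}.$$

**(M2)** For $k=0,1,2$ and $0<t\le1$,
$$|\nabla_x^kH_t(x,y)|\le Ct^{-(d+k)/2}\exp(-c|x-y|^2/t),$$
and $H_t(x,y)\ge ct^{-d/2}$ if $|x-y|\le2\sqrt t$. For $t\ge1$, $|\nabla_x^k(H_t-|M|^{-1})|\le C\exp(-ct)$.

Fact (M1) is local elliptic regularity and Sobolev embedding. Fact (M2) follows from two-sided Gaussian bounds [18], local Schauder estimates [12] and the spectral gap. On a double, apply the Neumann and Dirichlet regularity estimates to the even and odd parts.

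### Finite elements

Take a shape-regular, quasi-uniform simplicial mesh with maximal element diameter $h$. Curved geometry is treated by the usual lifts [6, 9]. Let $S_h$ be the space of lifted linear elements, with nodes $x_i$ and hat functions $\phi_i$. Thus $\phi_i\ge0$, $\sum_i\phi_i=1$ and $|\nabla\phi_i|\le C/h$.

Put $\mu_i=(1,\phi_i)\simeq h^d$ and $Q_hv=\sum_i\mu_i^{-1}(v,\phi_i)\phi_i$. Let $I_h$ be nodal interpolation. For elements $T$ and $\chi\in S_h$ we have the standard estimates
$$\begin{gathered}
\|v-I_hv\|_{L^2(T)}+h\|\nabla(v-I_hv)\|_{L^2(T)}+h^{d/2}\|v-I_hv\|_{L^\infty(T)}\le Ch^2\|v\|_{H^2(T)},\\
\|\chi\|_{L^\infty(T)}\le Ch^{-d/2}\|\chi\|_{L^2(T)},\qquad \|v-Q_hv\|+h\|\nabla Q_hv\|\le Ch\|\nabla v\|.
\end{gathered}\tag{2}$$

The stiffness form is assembled on the flat simplices. After lifting it reads $a_h(v,w)=\int_M\mathcal A_h\nabla v\cdot\nabla w$ with $\mathcal A_h$ symmetric. The function $\theta=|\mathcal A_h-I|$ satisfies
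$$\theta\le Ch,\qquad\int_M\theta|w|\le Ch^2\|w\|_{W^{1,1}}.\tag{3}$$
Indeed, $\theta=0$ on a torus and $\theta\le Ch^2$ on a hypersurface. For a smooth domain, $\theta\le Ch$ and $\theta$ is supported in a boundary strip of width $Ch$.

The lumped masses are any numbers with
$$|m_i-\mu_i|\le Ch^2\mu_i,\qquad\sum_im_i=|M|.\tag{4}$$
On tori and boxes the usual masses are $m_i=\mu_i$. On a hypersurface the usual polyhedral masses qualify after multiplication by a common factor $1+O(h^2)$. Next to a curved boundary, (4) requires the masses to account for the curved elements.

Write $E_i=E(x_i)$ for $E\in S_h$, and define
$$\langle E,F\rangle=\sum_im_iE_iF_i,\qquad (A_hU)_i=\frac{a_h(U,\phi_i)}{m_i},\qquad(\pi v)_i=\frac{(v,\phi_i)}{m_i}.$$
Let $G_h$ invert $A_h$ on $\{\langle E,1\rangle=0\}$, with $G_h1=0$. Put $\|E\|_{-1,h}^2=\langle G_hE,E\rangle$.

The lumped analogue of the lift in [10] is defined by $(\mathscr P_hE,v)=\langle E,Q_hv\rangle$. If $m_i=\mu_i$, then simply $\mathscr P_hE=E$.

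### The equation and the scheme

Let $\varphi=\partial\Phi$, where $\Phi:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\Phi(0)=0$. Put
$$\mathcal E(e)=\int_M\Phi(e),\qquad\mathcal E_h(E)=\sum_im_i\Phi(E_i).$$

Let $e_0\in L^2$ with $\mathcal E(e_0)<\infty$. A *solution* of (1) means the usual $H^{-1}$ gradient flow solution; see [1, 2, 21] for its existence and properties. We use only the following facts. We have $e\in H^1_{\rm loc}([0,\infty);H^{-1})$ and $e(0)=e_0$. For almost every $t$, $u(t)\in H^1$ and (1) holds. Moreover,
$$\|e(t)\|\le\|e_0\|,\qquad\int_0^t\|\nabla u\|^2=\mathcal E(e_0)-\mathcal E(e(t)),\qquad\|\nabla u(t)\|\text{ is nonincreasing}.\tag{5}$$
If there is $u_0\in H^1$ with $u_0\in\varphi(e_0)$, then $\|\nabla u(t)\|\le\|\nabla u_0\|$. If there is none, set $\|\nabla u_0\|=\infty$.

With $t_n=n\tau$, the scheme is
$$E^0=\pi e_0,\qquad\frac{E^n-E^{n-1}}\tau+A_hU^n=0,\qquad U_i^n\in\varphi(E_i^n).\tag{6}$$
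Each step is a convex minimisation problem. It is solvable whenever the mean of $e_0$ lies in the interior of $\{\Phi<\infty\}$.

Define the error quantity
$$\mathcal D(e,u;E,U)=\sum_i\int_M\phi_i\,(e-E_i)(u-U_i).$$
Its integrands are nonnegative by monotonicity. For $t\in(t_{n-1},t_n]$ put $\mathcal D(t)=\mathcal D(e(t),u(t);E^n,U^n)$.

**Theorem 1.** *There are $h_0,C>0$, depending only on $M$ and the mesh constants, with the following property. For every $\varphi$, every $h\le h_0$, every $\tau>0$, and all solutions of (1) and (6),*
$$\sup_{n\ge0}\|e(t_n)-\mathscr P_hE^n\|_{-1}^2+\int_0^\infty\mathcal D(t)\,dt\le C\varepsilon^2,$$
*where*
$$\varepsilon=h|\log h|\,\|e_0\|+\min\Big\{\tau\|\nabla u_0\|,\ \sqrt{\tau\mathcal E(e_0)}\Big\}.$$

**Corollary 2.** *Let $E,U$ be the piecewise constant interpolants in time. The following hold, with norms over $M\times(0,\infty)$.*

1. *For the porous medium equation ($m\ge1$), $\|e-E\|_{L^{m+1}}\le C\varepsilon^{2/(m+1)}$.*
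2. *For fast diffusion ($0<m<1$), $\|u-U\|_{L^{1+1/m}}\le C\varepsilon^{2m/(m+1)}$.*
3. *For Lipschitz $\varphi$, including the Stefan problem with mushy regions, $\|u-U\|_{L^2}\le C(\operatorname{Lip}\varphi)^{1/2}\varepsilon$.*

*Proof.* For $q\ge1$ we have $(a-b)(|a|^{q-1}a-|b|^{q-1}b)\ge2^{1-q}|a-b|^{q+1}$. Use this with $q=m$ in case 1 and $q=1/m$ in case 2. In case 3 use $|\varphi(a)-\varphi(b)|^2\le\operatorname{Lip}\varphi\,(a-b)(\varphi(a)-\varphi(b))$. Conclude by Jensen's inequality with weights $\phi_i$. ∎

From now on $h$ is small, and no constant depends on $\varphi$.

## 3. A localised Ritz projection

For $h\le s\le1$ put $\alpha=s^2a+(\cdot,\cdot)$ and $\alpha_h=s^2a_h+(\cdot,\cdot)$. Define $R_s:H^1\to S_h$ by $\alpha_h(R_sv,\chi)=\alpha(v,\chi)$ for all $\chi\in S_h$. Equivalently,
$$a_h(R_sv,\chi)=a(v,\chi)+s^{-2}(v-R_sv,\chi).\tag{7}$$
In particular, $R_s1=1$ and $\int R_sv=\int v$.

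We need a pointwise estimate of Schatz–Wahlbin type [19] that is uniform in $s$. We prove it by the classical method of exponential weights.

Call $\omega>0$ an *$s$-weight* if $\operatorname{Lip}(\log\omega)\le\gamma/s$, where $\gamma\in(0,\frac14]$ is fixed in the next proof. Then $1/\omega$ is also an $s$-weight, and $\omega$ varies by a bounded factor on balls of radius $8s$. Put
$$\|v\|_{1,\omega}=\|\omega v\|+s\|\omega\nabla v\|,\qquad\|v\|_{2,\omega}=\sum_{k=0}^2\|\omega\nabla^kv\|.$$
The second norm is not scaled by $s$.

**Lemma 3.** *Let $\omega$ be an $s$-weight and $x\in M$. If $(1+s^2A)z=f$, then*
$$\|z\|_{1,\omega}+s^2\|z\|_{2,\omega}+s^{d/2}\omega(x)|z(x)|\le C\|\omega f\|.\tag{8}$$
*If $v\in H^2$ and $\rho=v-R_sv$, then*
$$\|\omega\rho\|+h^{d/2}\omega(x)|\rho(x)|\le Ch^2\|v\|_{2,\omega}.\tag{9}$$

*Proof.* Testing with $\omega^2z$ bounds $\|z\|_{1,\omega}$. The rest of (8) follows from (M1) and a cover by balls of radius $s$ with bounded overlap.

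For $\chi\in S_h$ put $\chi'=I_h(\omega^2\chi)$. Then
$$\chi'-\omega^2\chi=\sum_i(\omega^2(x_i)-\omega^2)\chi_i\phi_i,\qquad\nabla\chi'-\omega^2\nabla\chi=\sum_i(\omega^2(x_i)-\omega^2)\chi_i\nabla\phi_i.$$
On the support of $\phi_i$ we have $|\omega^2(x_i)-\omega^2|\le C\gamma(h/s)\omega^2$. Hence (2) gives
$$\|\omega^{-1}(\chi'-\omega^2\chi)\|+s\|\omega^{-1}(\nabla\chi'-\omega^2\nabla\chi)\|\le C\gamma\|\omega\chi\|.$$
Fix $\gamma$ small enough that this implies
$$\alpha_h(\chi,\chi')\ge c\|\chi\|_{1,\omega}^2,\qquad\|\chi'\|_{1,1/\omega}\le C\|\chi\|_{1,\omega}.$$

Let $\delta=a_h-a$. We have $\alpha_h(\rho,\cdot)=s^2\delta(v,\cdot)$ on $S_h$, and $\|v-I_hv\|_{1,\omega}\le Csh\|v\|_{2,\omega}$. Taking $\chi=I_hv-R_sv$ and using $\theta\le Ch$, we obtain
$$\|\rho\|_{1,\omega}\le Csh\|v\|_{2,\omega}.$$

Now solve $(1+s^2A)z=\omega^2\rho$. By (8) with the weight $1/\omega$,
$$\|z\|_{1,1/\omega}+s^2\|z\|_{2,1/\omega}\le C\|\omega\rho\|.$$
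Also,
$$\|\omega\rho\|^2=\alpha_h(\rho,z-I_hz)-s^2\delta(\rho,z)+s^2\delta(v,I_hz-z)+s^2\delta(v,z).$$
Each term is at most $Ch^2\|v\|_{2,\omega}\|\omega\rho\|$. For the first three, use the bound on $\|\rho\|_{1,\omega}$, interpolation and $\theta\le Ch$. For the last, use (3) with $w=|\nabla v||\nabla z|$.

This bounds $\|\omega\rho\|$. The pointwise bound follows by applying (2) to $\rho=(v-I_hv)+\chi$. ∎

**Lemma 4.** *Let $h\le r\le1$ and $y\in M$. Suppose $v\in H^2$ satisfies $|v|+|\nabla v|+|\nabla^2v|\le\exp(-|\cdot-y|/r)$. Then*
$$|(v-R_rv)(x)|\le Ch^2\log(2r/h)\exp\big(-\gamma|x-y|/(2r)\big).$$

*Proof.* Fix $x$ and put $\lambda=\exp(-\gamma|x-y|/(2r))$. For $h\le s\le r$ let $\rho_s=v-R_sv$ and $\omega_s=\exp(-\gamma|\cdot-x|/s)$. The triangle inequality gives $\exp(-|\cdot-y|/r)\le\lambda\omega_s^{-1/2}$, so $\|v\|_{2,\omega_s}\le C\lambda s^{d/2}$. By (9),
$$\|\omega_s\rho_s\|\le Ch^2\lambda s^{d/2},\qquad\text{and}\qquad|\rho_s(x)|\le Ch^2\lambda\quad\text{if }s\le2h.\tag{10}$$

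Suppose $2s\le r$, and put $\chi=\rho_{2s}-\rho_s\in S_h$. Subtracting (7) at scales $s$ and $2s$ gives $\alpha_h(\chi,\cdot)=\frac34(\rho_{2s},\cdot)$ on $S_h$, with $\alpha_h$ taken at scale $s$. Thus $\chi=R_sz$, where $(1+s^2A)z=\frac34\rho_{2s}$.

Since $\omega_{2s}$ is an $s$-weight and $d\le3$, estimates (8)–(10) give
$$|\chi(x)|\le|z(x)|+|(z-R_sz)(x)|\le C\big(s^{-d/2}+h^{2-d/2}s^{-2}\big)\|\omega_{2s}\rho_{2s}\|\le Ch^2\lambda.$$
Sum over $s=r/2,r/4,\dots$ until $s\in[h,2h)$, and use (10) at the last scale. ∎

## 4. Two positive lifts that intertwine the Laplacians

**Theorem 5.** *There are operators $K_1,K_2:L^2\to S_h$ of the form $(K_lv)_i=\int k_l(i,y)v(y)\,dy$, with bounded kernels, and a constant $c_*>0$ independent of $h$, such that:*

- **(a)** *$\int k_l(i,y)\,dy=1$ and $\sum_im_ik_l(i,y)=1$;*
- **(b)** *$m_ik_l(i,y)\ge c_*\phi_i(y)$ for all $i$ and $y$;*
- **(c)** *$A_hK_1=K_2A$ on $D(A)$, and consequently $B:=K_1G=G_hK_2$;*
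- **(d)** *$|(Bv-Gv,v)|\le Ch^2|\log h|^2\|v\|^2$ whenever $\int v=0$.*

The adjoints of $K_1$ and $K_2$ are the two lifts. Both kernels will be perturbations of one mixture $J$ of heat kernels. Its tails are chosen just heavy enough to dominate the finite element error at every distance.

*Proof.* **Step 1: the mixture.** Let $\kappa,\Lambda\ge1$ be constants to be chosen. Put $r_j=2^{-j}$ for $0\le j\le\ell$, where $\Lambda h\le r_\ell<2\Lambda h$. Put
$$\sigma_j=(h/r_j)^2\log(2r_j/h).$$
Then $2\le\sigma_{j+1}/\sigma_j\le4$, so $\sum_j\sigma_j\le2\Lambda^{-2}\log(4\Lambda)$. Given $\kappa$, choose $\Lambda$ so that $\kappa\sum_j\sigma_j\le\frac12$. Define
$$c_j=\kappa\sigma_j\quad(j<\ell),\qquad c_\ell=1-\sum_{j<\ell}c_j,\qquad J=\sum_{j=0}^\ell c_jH_{r_j^2}.$$
Then $c_\ell\ge\frac12$, and $c_j\ge\kappa\sigma_j$ for every $j$. Until $\kappa$ is fixed in Step 3, all constants are independent of $\kappa$ and $\Lambda$.

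With $F_j=\sum_{k\ge j}c_k\le1$, set
$$V_0=\int_1^\infty(H_t-|M|^{-1})\,dt,\qquad V_j=F_j\int_{r_j^2}^{r_{j-1}^2}H_t\,dt\quad(j\ge1).$$
Let $W_j=AV_j$. Then $W_0=H_1-|M|^{-1}$ and $W_j=F_j(H_{r_j^2}-H_{r_{j-1}^2})$. Summation by parts gives
$$\sum_jW_j(x,y)=J(x,y)-|M|^{-1}.\tag{11}$$

By (M2), for $k\le2$,
$$r_j^{-2}|\nabla_x^kV_j|+|\nabla_x^kW_j|\le Cr_j^{-d-2}\exp(-|x-y|/r_j).$$
Let $R_{r_j}$ act in the variable $x$. Lemma 4 yields
$$r_j^{-2}|V_j-R_{r_j}V_j|+|W_j-R_{r_j}W_j|\le C\sigma_jr_j^{-d}\exp\big(-\gamma|x-y|/(2r_j)\big).\tag{12}$$

**Step 2: the kernels.** Let $B_0=\sum_jR_{r_j}V_j$, and define
$$\begin{aligned}
k_0(i,y)&=|M|^{-1}+\sum_j(R_{r_j}W_j)(x_i,y),\\
k_1(i,y)&=k_0(i,y)+|M|^{-1}\sum_{i'}(\mu_{i'}-m_{i'})k_0(i',y),\\
k_2(i,y)&=|M|^{-1}+m_i^{-1}a_h(B_0(\cdot,y),\phi_i).
\end{aligned}$$

Each $W_j$ has zero integral in each variable, and $R_s$ preserves integrals. Hence $\int k_0(i,y)\,dy=1$ and $\sum_i\mu_ik_0(i,y)=1$. With (4), this proves (a) for $k_1$. For $k_2$, property (a) holds because $B_01$ is constant and $\sum_i\phi_i=1$.

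For $v\in D(A)$, the function $B_0Av=\sum_jR_{r_j}W_jv$ differs from $K_1v$ by a constant. Therefore
$$K_2Av=A_hB_0Av=A_hK_1v.$$
By (a), both $K_l$ preserve constants and mass, so $K_1G=G_hK_2$. This proves (c). Also, $Bv=G_hA_hB_0v$ differs from $B_0v$ by a constant.

**Step 3: positivity.** Fix $i$ and $y$. Let $q\le\ell$ be the largest index with $|x_i-y|\le r_q$, and put $w=\sigma_qr_q^{-d}$. Note that $w\ge\sigma_0\ge ch^2$. We claim that
$$\sum_j\sigma_jr_j^{-d}\exp\big(-\gamma|x_i-y|/(2r_j)\big)\le Cw.\tag{13}$$
The terms with $j\le q$ are bounded by a geometric series with largest term $w$. If $j>q$, then $|x_i-y|>r_q/2$, so the $j$th term is at most
$$w\,2^{(d+2)(j-q)}\exp(-\gamma2^{j-q-2}).$$
These bounds are summable, which proves (13). Since $h\le r_j$, (13) also holds with $x_i$ replaced by any $x\in\operatorname{supp}\phi_i$.

By (7) and (11),
$$m_ik_2(i,y)=(J(\cdot,y),\phi_i)+\frac{m_i-\mu_i}{|M|}+\sum_jr_j^{-2}\big((V_j-R_{r_j}V_j)(\cdot,y),\phi_i\big).$$
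Let $J_*=\min\{J(x,y):x\in\operatorname{supp}\phi_i\}$. From (4) and (11)–(13),
$$k_0(i,y)\ge J_*-Cw,\qquad k_2(i,y)\ge\tfrac12J_*-Cw.$$
For $x\in\operatorname{supp}\phi_i$ we have $|x-y|\le2r_q$. Hence (M2) gives
$$J_*\ge c\,c_qr_q^{-d}\ge c\kappa w.$$

For large $\kappa$ it follows that $k_0\ge0$ everywhere. Then
$$|k_1-k_0|\le Ch^2\sum_{i'}\mu_{i'}k_0(i',y)=Ch^2\le Cw.$$
We now fix $\kappa$ so large that $k_1,k_2\ge J_*/4>0$. This also fixes $\Lambda$, and we require $h_0\le1/\Lambda$.

If $y\in\operatorname{supp}\phi_i$, then $q=\ell$ and $J_*\ge c(\Lambda h)^{-d}$. Since $m_i\simeq h^d$ and $\phi_i\le1$, property (b) follows.

**Step 4: accuracy.** Let $\int v=0$. By (11), $\sum_jV_jv=GJv$. The spectral theorem gives $\|G(1-H_t)\|_{L^2\to L^2}\le t$, so
$$\|Gv-GJv\|\le\sum_jc_jr_j^2\,\|v\|\le Ch^2|\log h|^2\|v\|.$$
Moreover, $\|V_jv\|_{H^2}\le C(\|W_jv\|+\|V_jv\|)\le C\|v\|$. Thus (9) with $\omega=1$ gives
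$$\|B_0v-GJv\|\le C(\ell+1)h^2\|v\|.$$
Since $(Bv,v)=(B_0v,v)$ and $\ell+1\le C|\log h|$, this proves (d). ∎

## 5. A distance between continuous and discrete states

For pairs $z=(e,E)$ and $z'=(e',E')$ in $H^{-1}\times S_h$, define
$$[z,z']=(Ge,e')-\langle Be,E'\rangle-\langle Be',E\rangle+\langle G_hE,E'\rangle.$$
This form is symmetric, and it is continuous because $B=K_1G$. Call $z$ *balanced* if $e\in L^2$ and $(e,1)=\langle E,1\rangle$.

For $u\in H^1$ and $U\in S_h$, consider the pairs $p=(Au,0)$ and $P=(0,A_hU)$. If $z$ is balanced, the two formulas for $B$ give
$$[p,z]=(u,e)-\langle K_1u,E\rangle,\qquad[P,z]=\langle U,E\rangle-\langle K_2e,U\rangle.\tag{14}$$
The means of $u$ and $U$ cancel because $z$ is balanced.

**Lemma 6.** *The form $[\cdot,\cdot]$ is positive semidefinite. Its seminorm $\|\cdot\|_*$ satisfies*
$$\|(e,\pi e)\|_*\le Ch|\log h|\,\|e\|\qquad(e\in L^2).\tag{15}$$
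*For balanced pairs,*
$$\|e-\mathscr P_hE\|_{-1}\le C\|(e,E)\|_*+Ch|\log h|\,\|e\|.\tag{16}$$

*Proof.* The form ignores constants in each component. By density, it suffices to prove positivity when $e\in L^2$ and both components have zero mass. Let $z(t)=(e(t),E(t))$ evolve by the linear heat flows of $A$ and $A_h$. By (14) and Theorem 5(a),
$$-\frac d{dt}[z,z]=\sum_{l=1}^2\sum_im_i\int k_l(i,y)\,\big(e(t,y)-E_i(t)\big)^2\,dy\ge0.$$
Since $z(t)\to0$ as $t\to\infty$, we get $[z(0),z(0)]\ge0$.

For (15), first note that $\|(1,\pi1)\|_*=\|\pi1-1\|_{-1,h}\le Ch^2$ by (4). So assume $\int e=0$, and put $v=Ge$. By (3) and $H^2$ regularity,
$$\|\pi e\|_{-1,h}^2=\max_{\chi\in S_h}\{2a(v,\chi)-a_h(\chi,\chi)\}\le\int\mathcal A_h^{-1}\nabla v\cdot\nabla v\le(Ge,e)+Ch^2\|e\|^2.$$
Since $\langle Be,\pi e\rangle=(Be,e)$, we obtain
$$\|(e,\pi e)\|_*^2\le2(Ge-Be,e)+Ch^2\|e\|^2.$$
Theorem 5(d) now gives (15).

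Finally, $\mathscr P_h\pi=Q_h$ is self-adjoint. By (2) and duality,
$$\|e-\mathscr P_h\pi e\|_{-1}\le Ch\|e\|,\qquad\|\mathscr P_h(\pi e-E)\|_{-1}\le C\|\pi e-E\|_{-1,h}.$$
The last norm equals $\|(e,\pi e)-(e,E)\|_*$. The triangle inequality and (15) give (16). ∎

The next lemma compares the two nonlinear problems with no consistency error.

**Lemma 7.** *Let $z=(e,E)$ be balanced, with $\mathcal E(e)$ and $\mathcal E_h(E)$ finite. Let $p,P$ be as in (14).*

1. *If $u\in\varphi(e)$ almost everywhere, then $[p,z]\ge\mathcal E(e)-\mathcal E_h(E)$.*
2. *If $U_i\in\varphi(E_i)$ for all $i$, then $[P,z]\ge\mathcal E_h(E)-\mathcal E(e)$.*
3. *If both hold, then $[p+P,z]\ge c_*\mathcal D(e,u;E,U)$.*

*Proof.* By (14) and Theorem 5(a),
$$[p,z]-\mathcal E(e)+\mathcal E_h(E)=\sum_im_i\int k_1(i,\cdot)\,\{\Phi(E_i)-\Phi(e)-u(E_i-e)\},$$
$$[P,z]+\mathcal E(e)-\mathcal E_h(E)=\sum_im_i\int k_2(i,\cdot)\,\{\Phi(e)-\Phi(E_i)-U_i(e-E_i)\}.$$
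Under the respective hypotheses, each expression in braces is nonnegative by convexity. Their sum is $(e-E_i)(u-U_i)$. Apply Theorem 5(b). ∎

## 6. Proof of Theorem 1

We adapt the time-discretisation argument of [13, 16] to the form $[\cdot,\cdot]$. Put
$$p(t)=(Au(t),0),\qquad P^n=(0,A_hU^n),$$
$$g(t)=\|p(t)\|_*=\|\nabla u(t)\|,\qquad g_n=\|P^n\|_*=a_h(U^n,U^n)^{1/2}.$$
On $[t_{n-1},t_n]$ define
$$z(t)=(e(t),E^n)+(t_n-t)P^n.$$
By (6), $z$ is locally absolutely continuous, $z(0)=(e_0,\pi e_0)$, and $z'=-(p+P^n)$. Both evolutions conserve mass, so the pairs $(e(t),E^n)$ are balanced. Lemma 7(3) gives
$$\frac12\frac d{dt}\|z\|_*^2+c_*\mathcal D(t)\le-(t_n-t)[p+P^n,P^n]\le(t_n-t)(g\,g_n-g_n^2).\tag{17}$$

**Finite-energy data.** Since $gg_n-g_n^2\le g^2/4$, integrating (17) and using (5) gives, for every $N$,
$$\tfrac12\|z(t_N)\|_*^2+c_*\int_0^{t_N}\mathcal D\le\tfrac12\|z(0)\|_*^2+\tfrac\tau4\mathcal E(e_0).\tag{18}$$

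**Data with $u_0\in H^1$.** Put $p_0=(Au_0,0)$, $g_0=\|\nabla u_0\|$ and $\eta=\|z(0)\|_*+\tau g_0$.

For $n\ge1$, monotonicity of $\varphi$ and (6) give $a_h(U^{n+1},U^{n+1}-U^n)\le0$. Hence $g_{n+1}\le g_n$. By convexity,
$$\mathcal E_h(E^n)-\mathcal E_h(E^{n+1})\le\tau a_h(U^n,U^{n+1})\le\tau g_n^2.$$
Since $g$ is nonincreasing, for $n\ge2$ we have
$$\int_{t_{n-1}}^{t_n}(t_n-t)g^2\,dt\le\frac\tau2\int_{t_{n-2}}^{t_{n-1}}g^2\,dt.$$
For $n=1$ the left side is at most $\tau^2g_0^2/2$.

Use $gg_n-g_n^2\le\frac12(g^2-g_n^2)$ in (17), integrate, and apply these bounds and (5). This gives
$$\begin{aligned}
\tfrac12\|z(t_N)\|_*^2+c_*\int_0^{t_N}\mathcal D\le{}&\tfrac34\eta^2+\tfrac\tau4\big(\mathcal E(e_0)-\mathcal E_h(E^1)\big)\\
&+\tfrac\tau4\big(\mathcal E_h(E^N)-\mathcal E(e(t_N))\big).
\end{aligned}\tag{19}$$

Let $\zeta=(e_0,E^1)$. Then $\zeta+\tau(p_0+P^1)=z(0)+\tau p_0$, and $[p_0+P^1,\zeta]\ge0$ by Lemma 7(3). Therefore
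$$\|\zeta\|_*^2+\tau^2\|p_0+P^1\|_*^2\le\eta^2.$$
In particular, $\|\zeta\|_*\le\eta$ and $\tau g_N\le\tau g_1\le2\eta$. Parts 1 and 2 of Lemma 7 now give
$$\tau\big(\mathcal E(e_0)-\mathcal E_h(E^1)\big)\le\eta^2,\qquad\tau\big(\mathcal E_h(E^N)-\mathcal E(e(t_N))\big)\le2\eta\|z(t_N)\|_*.$$
The right side of (19) is thus at most $\eta^2+\frac12\eta\|z(t_N)\|_*$. It follows that
$$\|z(t_N)\|_*\le2\eta,\qquad c_*\int_0^{t_N}\mathcal D\le2\eta^2.\tag{20}$$

By (15), $\|z(0)\|_*\le Ch|\log h|\,\|e_0\|$. Combine (18) or (20) with (16) and $\|e(t_N)\|\le\|e_0\|$. Since $N$ is arbitrary, Theorem 1 follows. ∎

## 7. Sharpness

**Proposition 8.** *Let $M$ be a flat torus and let $\varphi:\mathbb R\to\mathbb R$ be continuous. For every mesh there is $e_0$ with $\|e_0\|_{L^\infty}\le1$ such that, for all $\tau$ and $n$,*
$$\|e(t_n)-\mathscr P_hE^n\|_{-1}^2+2\int_0^{t_n}\mathcal D\ge ch^2.$$
*For the porous medium equation, also $\|e-E\|_{L^{m+1}(M\times(0,\infty))}\ge ch^{2/(m+1)}$.*

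*Proof.* Inside each element place a copy of a fixed smooth bump, rescaled to a ball of radius $ch$. Let $\psi$ be their sum, and put $e_0=c'h^2\Delta\psi$, with $c'$ chosen so that $|e_0|\le1$. Then
$$\|e_0\|_{-1}=c'h^2\|\nabla\psi\|\ge ch.$$
Each $\phi_i$ is affine on each element, so $\pi e_0=0$. Hence $E^n=U^n=0$ and $\mathcal D=(e,u)$. Testing (1) with $Ge$ gives
$$\|e(t)\|_{-1}^2+2\int_0^t\mathcal D=\|e_0\|_{-1}^2.$$
This proves the first claim. For the porous medium equation, $\mathcal D=\int|e|^{m+1}$ and $e(t)\to0$ in $H^{-1}$. Letting $t\to\infty$ proves the second. ∎

Thus the powers of $h$ in Theorem 1 and Corollary 2(1) cannot be improved uniformly over bounded data. A particular solution may converge faster. We do not know whether the logarithm is necessary.
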